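\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathfrak X}
\newcommand{\K}{\mathcal K}
\newcommand{\id}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\shift}{\mathrm{shift}}

\title{Periodic Schur process and Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borodin proved that the periodic Schur process becomes determinantal after
an independent random shift. We derive this theorem, in both its formal and
its analytic form, from the Jacobi--Trudi formula and Cramer's rule for a
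finite matrix. The proof uses no Fock space, Wick lemma or Cauchy identity,
and no formula for the partition function. We also give a short proof of
the bulk scaling limit.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The picture below shows the closed chain of partitions
$(3,1)\supset(2)\subset(4,2)\supset(2,1)\subset(3,1)$. Each partition
$\lambda$ is drawn as a row of particles at the half-integers
$\lambda_i-i+\frac12$, and the last row is followed by the first.
\[
\begin{array}{rc|cccccccc|c}
(2)  &\cdots\ \bullet&\bullet&\bullet&\bullet&\circ&\circ&\bullet&\circ&\circ&\circ\ \cdots\\
(4,2)&\cdots\ \bullet&\bullet&\bullet&\circ&\circ&\bullet&\circ&\circ&\bullet&\circ\ \cdots\\
(2,1)&\cdots\ \bullet&\bullet&\bullet&\circ&\bullet&\circ&\bullet&\circ&\circ&\circ\ \cdots\\
(3,1)&\cdots\ \bullet&\bullet&\bullet&\circ&\bullet&\circ&\circ&\bullet&\circ&\circ\ \cdots
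\end{array}
\]
There are infinitely many particles, but nothing moves outside the finite
\emph{window} between the two bars. We study random chains of this kind by
linear algebra inside such a window.

The measure in question is the \emph{periodic Schur process} of Borodin
\cite{B}. It contains the Schur measure \cite{O}, the Schur process
\cite{OR}, and the volume-weighted measures on the cylindric partitions of
\cite{GK}. The main theorem of \cite{B} is a determinantal formula for its
correlation functions. That formula has since been applied to tilings of a
cylinder \cite{ARV}, to models in the KPZ class \cite{IMS}, and to periodic
Airy line ensembles \cite{DSYZ}. Our purpose is to give it a simpler proof.

We first recall the statement. Fix $N\ge1$, parameters $t^{1/2}$ and $z$,
and specializations $a[1],b[1],\dots,a[N],b[N]$ of the algebra $\Lambda$ of
symmetric functions. Write $a_n[k]=p_n(a[k])/n$ and $b_n[k]=p_n(b[k])/n$,
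where the $p_n$ are the power sums. A chain of partitions
\[
\lambda^{(0)}\supset\mu^{(1)}\subset\lambda^{(1)}\supset\dots
\supset\mu^{(N)}\subset\lambda^{(N)}=\lambda^{(0)},
\]
together with an integer $S$, receives the weight
\[
w=z^S\,t^{\frac{S^2}2+|\lambda^{(N)}|}\prod_{k=1}^N
s_{\lambda^{(k-1)}/\mu^{(k)}}(a[k])\,s_{\lambda^{(k)}/\mu^{(k)}}(b[k]).
\]
Put $\Z'=\Z+\frac12$ and $\X=\{1,\dots,N\}\times\Z'$. The
\emph{configuration} of $(\lambda,\mu,S)$ is
\[
\bigl\{(k,\ S+\lambda^{(k)}_i-i+\tfrac12):\ 1\le k\le N,\ i\ge1\bigr\}
\subset\X .
\]
For a finite set $Y\subset\X$, let $Z(Y)$ be the total weight of the
triples whose configuration contains $Y$. The correlation functions of the
\emph{shift-mixed} periodic Schur process are
$\rho^{\shift}(Y)=Z(Y)/Z(\varnothing)$. Those of the periodic Schur process
itself, denoted $\rho(Y)$, are obtained by keeping only $S=0$ in both sums.
For $0\le\tau\le N$ put
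\[
F(\tau,\zeta)=\exp\sum_{n\ge1}\frac1{1-t^n}\Bigl(
\sum_{k\le\tau}\bigl(b_n[k]\zeta^n-t^na_n[k]\zeta^{-n}\bigr)
+\sum_{k>\tau}\bigl(t^nb_n[k]\zeta^n-a_n[k]\zeta^{-n}\bigr)\Bigr).
\]

\begin{thmA}[Borodin]
For every $n$-point set $Y=\{(\tau_i,x_i)\}_{i=1}^n\subset\X$,
\[
\rho^{\shift}(Y)=\det[K(\tau_i,x_i;\tau_j,x_j)]_{i,j=1}^n,
\]
where
\[
\sum_{x,y\in\Z'}K(\sigma,x;\tau,y)\,\zeta^x\eta^y
=\frac{F(\sigma,\zeta)}{F(\tau,\eta^{-1})}\sum_{m\in\Z'}
\Bigl(\id_{\sigma\le\tau}-\frac1{1+zt^m}\Bigr)(\zeta\eta)^m .
\]
\end{thmA}

As in \cite[Theorem 2.2 and Remark 2.3]{B}, this is both an identity of
formal series and a numerical identity for complex parameters. The two
settings are specified in \S1, and we prove the theorem in both.

We know of two earlier proofs. The original one \cite[\S2]{B} introduces a
block matrix $L$, verifies that $(1+L)K=L$, and then spends most of its
length on an approximation argument. It matches the minors of $L$ with the
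weights, up to error terms, by the skew Cauchy identity (Lemma 2.9 there).
It inverts the truncations of $1+L$ and controls their poles at $t=0$
(Lemma 2.11). It then shows that the resulting finite $L$-ensembles
converge to the process (Proposition 2.12), and that their kernels converge
to $K$.

The second and simpler proof is due to Betea and Bouttier \cite[\S4]{BB},
who work with nonnegative specializations. They write $Z(Y)$ as a trace
over the fermionic Fock space, remove the vertex operators by commuting
them around the trace infinitely many times, and apply Wick's lemma at
finite temperature. A related free field computation of moments appears in
\cite{Ko}. For $t=0$ there are other proofs, see \cite{OR,J,BR,A}.

We take from \cite{B} the matrix $L$ (slightly modified), the relation
$(1+L)K=L$, which we prove anew, and the use of windows. The approximation
argument is replaced by a single product of two finite matrices. Three
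observations make this possible.

First, if the $\mu^{(k)}$ are kept as rows of particles instead of being
summed out, all blocks of $L$ are triangular. The minors of $L$ are then
\emph{exactly} proportional to the weights, by the Jacobi--Trudi formula.
(Both ingredients here are known, see \cite[\S1]{B} and
\cite[\S2.2.4]{OR}.)

Second, the contribution of a window to $Z(Y)$ is the determinant of the
truncated matrix $1+L$ with the columns indexed by $Y$ altered. Cramer's
rule evaluates it from those columns of $K$ alone. The truncated matrix is
never inverted, and the partition function is never computed. (If nothing
is truncated, this is the classical formula for the correlation functions
of an $L$-ensemble \cite{Macc,BR}.)

Third, we count degrees in the specializations only, and not in $t$. Then
these columns of $K$ vanish outside a large window up to any prescribed
degree, and the negative powers of $t$ in $L$ are harmless.

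The proof is in \S2. In the formal setting it uses nothing about Schur
functions except the Jacobi--Trudi formula. In the analytic setting one
must also know that the sums $Z(Y)$ converge, which we check in \S1.

The matrix form of the kernel also shortens the proof of the second theorem
of \cite{B}. Put
\[
\phi_k(\zeta)=\exp\sum_{n\ge1}\bigl(a_n[k]\zeta^{-n}+b_n[k]\zeta^n\bigr),
\qquad \Phi_\tau=\phi_1\cdots\phi_\tau,
\]
and let $A_n=\sum_ka_n[k]$ and $B_n=\sum_kb_n[k]$.

\begin{thmB}[Borodin]
Suppose that $a_n[k],b_n[k]=O(R^n)$ with $0<R<1$, that
$A_n=\overline{B_n}$ for all $n$, and that $z\notin\R_{\le0}$. Let
$Y_t=\{(\tau_i,x_i(t))\}_{i=1}^n\subset\X$, where the differences $x_i-x_j$
do not depend on $t$ and $|\ln t|\,x_i(t)\to\gamma\in\R$ as $t\to1-$. Then
\[
\rho^{\shift}(Y_t)\to
\det\bigl[\K^{(ze^{-\gamma})}_{\tau_i,\tau_j}(x_i-x_j)\bigr]_{i,j=1}^n,
\qquad
\rho(Y_t)\to
\det\bigl[\K^{(e^{-\gamma})}_{\tau_i,\tau_j}(x_i-x_j)\bigr]_{i,j=1}^n,
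\]
where
\[
\K^{(c)}_{\sigma,\tau}(d)=\frac1{2\pi i}\oint_{|\zeta|=1}
\frac{\Phi_\sigma(\zeta)}{\Phi_\tau(\zeta)}
\Bigl(\id_{\sigma\le\tau}-\frac1{1+c\,\Phi_N(\zeta)}\Bigr)
\frac{d\zeta}{\zeta^{d+1}} .
\]
\end{thmB}

In \cite[\S3]{B} this is proved by asymptotic analysis of a double contour
integral of theta functions. A short derivation for exponential
specializations is given in an appendix of \cite{BB}. In \S3 we obtain the
general case from a resolvent identity. The idea of deducing limits of
kernels from limits of operators is due to Borodin and Olshanski
\cite{BO,Ol}, who applied it to spectral projections. The passage from
$\rho^{\shift}$ to $\rho$ follows \cite{B}.

We do not revisit the asymptotics of cylindric partitions in
\cite[\S\S6--7]{B}, where the hypotheses of Theorem B fail.

\section{Periodic Schur process}

The definitions above are read in one of two ways.

In the \emph{formal setting}, the $a[k]$ and $b[k]$ label the factors of
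$\Lambda^{\otimes2N}$, the symbol $t^{1/2}$ is an indeterminate, and $z$ is
a nonzero complex number. The fractions $1/(1-t^n)$ and $1/(1+zt^m)$ are
expanded as power series in $t^{1/2}$. Let $M$ be the largest size of a
partition in a chain, and let $D$ be the total number of boxes in its $2N$
skew shapes. Clearly
\begin{equation}\label{eq:M}
M\le|\lambda^{(N)}|+D .
\end{equation}
So only finitely many weights have a given degree in $t$ and in
$\Lambda^{\otimes 2N}$. Hence $Z(Y)$ is a well-defined series, and
$Z(\varnothing)$ has constant term $1$.

In the \emph{analytic setting}, all parameters are complex numbers, and
\[
a_n[k],\,b_n[k]=O(R^n)\ \text{ with }0<R<1,\qquad |t|<1,\qquad
z\ne0,\,-t^{\pm\frac12},\,-t^{\pm\frac32},\dots
\]
At $t=0$ the fraction $1/(1+zt^m)$ stands for its limit $\id_{m>0}$.

\begin{proposition}\label{prop:conv}
In the analytic setting the weights are absolutely summable, uniformly for
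$t$ in compact subsets of the unit disc.
\end{proposition}

\begin{remark}\label{rem:split}
Write $0$ for the specialization that sends every $p_n$ to zero, so that
$s_{\lambda/\mu}(0)=\delta_{\lambda\mu}$. Replace each pair $(a[k],b[k])$
by the two pairs $(a[k],0)$, $(0,b[k])$. This gives a process of period
$2N$ with the same weights, in which $\mu^{(k)}$ sits at time $2k-1$ and
$\lambda^{(k)}$ at time $2k$. The new $F(2\tau,\zeta)$ is the old
$F(\tau,\zeta)$.

It therefore suffices to prove Theorem A for \emph{split} processes, by
which we mean that $N\ge2$ and that for each $k$ one of $a[k]$, $b[k]$ is
$0$. For such a process the $\mu$'s are determined by the $\lambda$'s, and
\begin{equation}\label{eq:w}
w(\lambda,S)=z^St^{\frac{S^2}2+|\lambda^{(N)}|}\prod_{k=1}^Nw_k,\qquad
w_k=\begin{cases}
s_{\lambda^{(k)}/\lambda^{(k-1)}}(b[k]),& a[k]=0,\\
s_{\lambda^{(k-1)}/\lambda^{(k)}}(a[k]),& b[k]=0.
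\end{cases}
\end{equation}
\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:conv}]
Let $a$ be one of the $2N$ specializations, let $a_n=p_n(a)/n$, and let
$\partial_n=n\,\partial/\partial p_n$. By Taylor's formula
$\exp\sum a_n\partial_n$ is the substitution $p_n\mapsto p_n+p_n(a)$, so by
\cite[I (5.9)]{Macd}
\[
\Bigl(\exp\sum_na_n\partial_n\Bigr)s_\lambda
=\sum_\mu s_{\lambda/\mu}(a)\,s_\mu .
\]
The Murnaghan--Nakayama rule \cite[Ex.~I.3.11, I.5.3]{Macd} expresses
$\partial_ns_\nu$ as a sum of terms $\pm s_\kappa$, one for each box of
$\nu$ with hook length $n$. Such boxes lie in distinct rows and distinct
columns. If there are $j$ of them, then $|\nu|\ge1+2+\dots+j$, and so
$j\le\sqrt{2|\nu|}$. Taking $\ell^1$-norms in the Schur basis gives
\[
|s_{\lambda/\mu}(a)|\le\exp\Bigl(\sqrt{2|\lambda|}\,\sum_n|a_n|\Bigr).
\]
Fix $q\in(R,1)$ and apply this bound to the numbers $q^{-n}a_n$. By
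homogeneity,
$|s_{\lambda/\mu}(a)|\le q^{|\lambda|-|\mu|}e^{C\sqrt{|\lambda|}}$ for some
constant $C$. For $|t|\le q$ it follows from \eqref{eq:M} that
\[
|w|\le|z|^Sq^{S^2/2}\cdot q^Me^{2NC\sqrt M}.
\]
There are $e^{O(\sqrt M)}$ partitions of size at most $M$, hence
$e^{O(\sqrt M)}$ chains with a given $M$. So the right-hand side is
summable.
\end{proof}

\section{Correlation functions}

For a Laurent series $f(\zeta)$, let $T(f)$ be the $\Z'\times\Z'$ matrix
whose $(x,y)$ entry is the coefficient of $\zeta^{x-y}$ in $f$. Let $Q$ be
the diagonal matrix with entries $zt^x$. Then $T(f)T(g)=T(fg)$ and
$Q\,T(f(\zeta))=T(f(t\zeta))\,Q$.

Comparing exponents shows that $F(k,\zeta)=\phi_k(\zeta)F(k-1,\zeta)$ and
$F(N,t\zeta)=F(0,\zeta)$. In terms of $T_k=T(\phi_k)$ and
$F_k=T(F(k,\cdot))$, this reads
\begin{equation}\label{eq:F}
F_k=T_kF_{k-1},\qquad QF_N=F_0Q .
\end{equation}

We view an $\X\times\X$ matrix $G$ as an array of $\Z'\times\Z'$ blocks
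$G[\sigma,\tau]$, and write $G_X$ for its principal submatrix on a set
$X\subset\X$.

\begin{theorem}\label{thm:main}
Define $K$ by
\begin{equation}\label{eq:K}
K[\sigma,\tau]=F_\sigma\bigl(\id_{\sigma\le\tau}-(1+Q)^{-1}\bigr)F_\tau^{-1}.
\end{equation}
In both settings $Z(\varnothing)$ is invertible, and for every finite
$Y\subset\X$
\begin{equation}\label{eq:main}
Z(Y)=Z(\varnothing)\det K_Y .
\end{equation}
\end{theorem}

\begin{remark}
This is Theorem A. Indeed,
$\sum_x(F_\sigma)_{xm}\zeta^x=\zeta^mF(\sigma,\zeta)$ and
$\sum_y(F_\tau^{-1})_{my}\eta^y=\eta^m/F(\tau,\eta^{-1})$, so \eqref{eq:K}
has the required generating series. In the analytic setting that series
converges absolutely when $R<|\zeta|,|\eta|<R^{-1}$, provided that
$1<|\zeta\eta|<|t|^{-1}$ if $\sigma\le\tau$, and $|t|<|\zeta\eta|<1$ if
$\sigma>\tau$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Remark \ref{rem:split} we may assume that the process is split. In the
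formal setting, let $\mathcal A$ be the ring of Laurent series in $t^{1/2}$
whose coefficients are symmetric functions. In the analytic setting, let
$\mathcal A=\C$ and assume for now that $t\ne0$. In both cases $z$,
$t^{1/2}$, $1-t^n$ and $1+zt^x$ are invertible in $\mathcal A$.

Multiply every $a_n[k]$ and $b_n[k]$ by $\eps^n$, where $\eps$ is a new
indeterminate. This multiplies each weight by $\eps^D$. Call a matrix over
$\mathcal A[[\eps]]$ \emph{local} if its entries between positions
$x,y\in\Z'$ are divisible by $\eps^{|x-y|}$. Modulo any power of $\eps$ a
local matrix is banded, so local matrices form an associative ring.
Diagonal matrices, the $T_k$ and the $F_k^{\pm1}$ are local. Hence so are
$K$ and
\[
L=\begin{bmatrix}
0&\cdots&0&T_1Q\\
-T_2&&&0\\
&\ddots&&\vdots\\
&&-T_N&0
\end{bmatrix}.
\]

\begin{lemma}\label{lem:K}
$(1+L)K=L$.
\end{lemma}

\begin{proof}
By \eqref{eq:F} we have $T_k=F_kF_{k-1}^{-1}$ and $T_1Q=F_1QF_N^{-1}$.
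Conjugating both $L$ and $K$ by $\operatorname{diag}(F_1,\dots,F_N)$
therefore reduces the claim to the case $T_k=F_k=1$. In that case the
$(\sigma,\tau)$ block of $(1+L)K$ is
\begin{align*}
K[\sigma,\tau]-K[\sigma-1,\tau]&=-\id_{\tau=\sigma-1}&&\text{for }\sigma>1,\\
K[1,\tau]+QK[N,\tau]&=Q\,\id_{\tau=N}&&\text{for }\sigma=1.
\end{align*}
These are the blocks of $L$.
\end{proof}

For an integer $m\ge1$, consider the window
$W=W_m=\{(k,x)\in\X:|x|<m\}$. Say that $(\lambda,S)$ \emph{fits} in $W$ if
its configuration contains all points with $x<-m$ and none with $x>m$.
Every $(\lambda,S)$ fits in all sufficiently large windows. Let $Z_m(Y)$ be
the part of the sum $Z(Y)$ that comes from the pairs that fit in $W_m$.

\begin{lemma}\label{lem:JT}
Let $Y\subset W$, and let $\id_{W\setminus Y}$ be the diagonal matrix with
ones on $W\setminus Y$ and zeros on $Y$. Then
\[
\det(\id_{W\setminus Y}+L_W)=z^mt^{-m^2/2}\,Z_m(Y).
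\]
\end{lemma}

\begin{proof}
By multilinearity the left-hand side is
$\sum_{Y\subset X\subset W}\det L_X$. Let $X_k\subset\Z'$ be the part of
$X$ at time $k$, and put $X_0=X_N$. A nonzero term of $\det L_X$ matches
the rows $X_k$ with the columns $X_{k-1}$ for each $k$. So we may assume
that all $X_k$ have the same cardinality $l$. Put $S=l-m$ and list $X_k$ in
decreasing order as
\[
x^{(k)}_i=S+\lambda^{(k)}_i-i+\tfrac12,\qquad i=1,\dots,l.
\]
This defines partitions $\lambda^{(k)}$ with at most $l$ parts. It is a
bijection between such sets $X$ and the pairs $(\lambda,S)$ that fit in
$W$, under which $X$ is the part of the configuration inside $W$.

Move the last $l$ columns of $L_X$ to the front, making it block diagonal.
The resulting sign $(-1)^{l^2(N-1)}$ cancels the minus signs in $L$, so
\[
\det L_X=z^l\,t^{\sum_ix_i^{(N)}}\prod_{k=1}^N
\det\bigl[T_k\bigl(x^{(k)}_i,x^{(k-1)}_j\bigr)\bigr]_{i,j=1}^l .
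\]
The entry $T_k(x,y)$ is $h_{x-y}(b[k])$ if $a[k]=0$, and $h_{y-x}(a[k])$ if
$b[k]=0$, where the $h_n$ are the complete symmetric functions. The
Jacobi--Trudi formula \cite[I (5.4)]{Macd} states that
$s_{\kappa/\nu}=\det[h_{\kappa_i-i-\nu_j+j}]_{i,j=1}^l$ for partitions with
at most $l$ parts. So the $k$th determinant is the factor $w_k$ of
\eqref{eq:w}. Finally, $l=S+m$ and
\[
\sum_ix_i^{(N)}=|\lambda^{(N)}|+lS-\frac{l^2}2
=|\lambda^{(N)}|+\frac{S^2-m^2}2 .
\]
Hence $\det L_X=z^mt^{-m^2/2}\,w(\lambda,S)$.
\end{proof}

Now we apply Cramer's rule. Fix $m_0$ with $Y\subset W_{m_0}$, and take
$W=W_m$ with $m>m_0$. Let $E$ be the $W\times W$ identity matrix with the
columns indexed by $Y$ replaced by the same columns of $K_W$. Then
$\det E=\det K_Y$. For $u\in W$ and $y\in Y$, Lemma \ref{lem:K} gives
\[
\bigl((1+L_W)E\bigr)(u,y)=L(u,y)-\sum_{v\notin W}L(u,v)K(v,y).
\]
Since $K$ is local, each $K(v,y)$ in this sum is divisible by
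$\eps^{m-m_0}$. The remaining columns of $(1+L_W)E$ are those of $1+L_W$.
Thus
\[
(1+L_W)\,E\equiv\id_{W\setminus Y}+L_W\pmod{\eps^{m-m_0}} .
\]
Take determinants, and apply Lemma \ref{lem:JT} to $\varnothing$ and to
$Y$:
\[
Z_m(\varnothing)\det K_Y\equiv Z_m(Y)\pmod{\eps^{m-m_0}} .
\]
The $Z_m$ are partial sums of the $Z$. As $m\to\infty$ the coefficient of
each power of $\eps$ converges: $t$-adically in the formal setting, by
\eqref{eq:M}, and numerically in the analytic setting, by Proposition
\ref{prop:conv}. This proves \eqref{eq:main} in $\mathcal A[[\eps]]$. In
the formal setting $\eps$ only records the degree, so the proof is
complete.

In the analytic setting we may put $\eps=1$, because all the series
converge absolutely there. For $Z(Y)$ and $Z(\varnothing)$ this is
Proposition \ref{prop:conv}. For the entries of $K$ it holds because the
numbers $(1+zt^x)^{-1}$ are bounded, and each $F(k,\zeta)^{\pm1}$ is the
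exponential of a series in $\eps$ and $\zeta^{\pm1}$ with absolutely
summable coefficients. These bounds are uniform as $t\to0$, so
\eqref{eq:main} extends to $t=0$ by continuity.

It remains to see that $Z(\varnothing)\ne0$. Otherwise all $Z(Y)$ vanish,
by \eqref{eq:main}. Let $X^0$ be the configuration with $S=0$ and all
partitions empty. By inclusion--exclusion, the configurations that agree
with $X^0$ on $W_m$ have total weight $0$. By absolute convergence this
total tends, as $m\to\infty$, to the weight of $X^0$. That weight is $1$, a
contradiction.
\end{proof}

\section{Bulk scaling limit}

In this section the specializations and the sets $Y_t$ are as in Theorem B,
and $t^{1/2}=e^{-r/2}$ with $r>0$. The process need not be split, and
$\eps=1$. For $z\notin\R_{\le0}$ write
\[
\Delta(z)=\det\bigl[\K^{(ze^{-\gamma})}_{\tau_i,\tau_j}(x_i-x_j)\bigr]_{i,j=1}^n .
\]
The condition $A_n=\overline{B_n}$ makes $\Phi_N$ positive on the unit
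circle, so this kernel is well defined. The next statement contains
Theorem B.

\begin{theorem}
{\rm(i)} If $t\to1-$ and $z\to z_0\notin\R_{\le0}$ simultaneously, then
$\rho^{\shift}(Y_t)\to\Delta(z_0)$.

{\rm(ii)} If $t\to1-$, then $\rho(Y_t)\to\Delta(1)$.
\end{theorem}

\begin{proof}
We regard matrices as operators on $\ell^2(\Z')$, where
$\|T(f)\|=\max_{|\zeta|=1}|f(\zeta)|$. The operators $U_\tau=T(\Phi_\tau)$
are bounded, invertible and independent of $t$, and $F_\tau=U_\tau F_0$. So
\eqref{eq:K} becomes
\begin{equation}\label{eq:H}
K[\sigma,\tau]=U_\sigma(\id_{\sigma\le\tau}-H)U_\tau^{-1},\qquad
H=F_0(1+Q)^{-1}F_0^{-1}.
\end{equation}
We have
\[
\ln F(0,\zeta)=-\sum_{n\ge1}B_n\zeta^n
+\sum_{n\ge1}\frac{B_n\zeta^n-A_n\zeta^{-n}}{1-t^n},
\]
and the second sum is purely imaginary for $|\zeta|=1$. Hence the norms
$\|F_0^{\pm1}\|$ do not depend on $t$, and
\begin{equation}\label{eq:bound}
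\|H\|\le C\sup_{x\in\Z'}|1+zt^x|^{-1}
\end{equation}
with $C$ independent of $t$ and $z$.

(i) Shifting both space arguments of $K$ by an integer $j$ has the same
effect as replacing $z$ by $zt^j$. Take $j=x_1(t)-\frac12$. After this
change the points $x_i$ are fixed and $z\to c:=z_0e^{-\gamma}$. Since
$c\notin\R_{\le0}$, the norm $\|H\|$ stays bounded by \eqref{eq:bound}.

Let $f$ be a fixed vector with exponentially decaying entries. The
functions $F(k,\zeta)^{\pm1}$ are holomorphic in $R<|\zeta|<R^{-1}$ for
every $t$. So for $t$ close to $1$, all sums converge absolutely in the
following consequence of \eqref{eq:F}:
\[
F_0^{-1}(1+QU_N)f=F_0^{-1}f+QF_N^{-1}U_Nf=(1+Q)F_0^{-1}f .
\]
Therefore $H(1+QU_N)f=f$.

Put $H_\infty=(1+cU_N)^{-1}=T\bigl((1+c\,\Phi_N)^{-1}\bigr)$. Let $g$ be a
column of $U_\tau^{-1}$, and take $f=H_\infty g$. Both $f$ and $U_Nf$ decay
exponentially, because the symbols involved are holomorphic near the unit
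circle. We obtain
\[
Hg-H_\infty g=H(1+cU_N)f-H(1+QU_N)f=H\,(c-Q)\,U_Nf .
\]
The vector $(c-Q)U_Nf$ tends to $0$ in $\ell^2$ by dominated convergence.
Hence $Hg\to H_\infty g$. By \eqref{eq:H}, the block $K[\sigma,\tau]$
converges entrywise to $U_\sigma(\id_{\sigma\le\tau}-H_\infty)U_\tau^{-1}$,
whose $(x,y)$ entry is $\K^{(c)}_{\sigma,\tau}(x-y)$. Theorem
\ref{thm:main} now gives (i).

(ii) Let $\theta(z)=\sum_Sz^St^{S^2/2}$. The sum $Z(\varnothing)$ is
$\theta(z)$ times its part with $S=0$. So $\rho(Y)$ is the constant term in
$z$ of $\theta(z)\rho^{\shift}(Y)$, that is, its mean over the circle
$|z|=1$. By Poisson summation,
$\theta(e^{i\alpha})=\sqrt{2\pi/r}\,\sum_{k\in\Z}e^{-(\alpha+2\pi k)^2/(2r)}$.
Thus
\[
\rho(Y_t)=\frac1{\sqrt{2\pi r}}\int_\R e^{-\alpha^2/(2r)}\,
\rho^{\shift}(Y_t)\big|_{z=e^{i\alpha}}\,d\alpha .
\]
For $|z|=1$ and $x\in\Z'$ we have $|1+zt^x|\ge|1-t^x|\ge1-t^{1/2}$. By
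\eqref{eq:H}, \eqref{eq:bound} and Theorem \ref{thm:main}, it follows that
$\rho^{\shift}(Y_t)=O(r^{-n})$ uniformly in $\alpha$. For any fixed
$\delta>0$, the range $|\alpha|\ge\delta$ therefore contributes
$O(r^{-n}e^{-\delta^2/(2r)})$, which tends to $0$.

On the range $|\alpha|<\delta$, part (i) shows that $\rho^{\shift}(Y_t)$ is
arbitrarily close to $\Delta(1)$ once $\delta$ and $r$ are small enough.
The Gaussian mass of this range tends to $1$ as $r\to0$, and (ii) follows.
\end{proof}

\end{document}
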